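\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\TMF}{TMF}
\DeclareMathOperator{\Tmf}{Tmf}
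\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Topological modular forms with level structure:\\
Decompositions via division polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meier showed that, after completion at a prime not dividing $n$, the spectrum
$\TMF_1(n)$ is a sum of shifts of $\TMF_1(3)$, $\TMF_1(2)$ or $\TMF$. We give a
short proof based on division with remainder by a division polynomial. It needs
no completion and gives the shifts in closed form.
\end{abstract}
\tableofcontents

\section{Introduction}
The spectrum $\TMF_1(n)$ is the topological counterpart of the ring of weakly
holomorphic modular forms for $\Gamma_1(n)$. Its ring structure becomes
complicated as $n$ grows, but its structure as a $\TMF$-module does not. By a
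theorem of Meier \cite[Theorem 1.1]{Mei22a}, its completion at a prime $l\nmid n$
is a sum of shifts of one module that depends only on $l$. This also determines
the $l$-completed fixed points of $C_n$-equivariant $\TMF$.

We give an elementary proof of a sharper statement. Let
\[N=N(n)=n^2\prod_{p\mid n}(1-p^{-2})\]
be the number of elements of exact order $n$ in $(\Z/n)^2$.

\begin{thm}\label{thm:main}
Let $n\geq 2$ and let $l\nmid n$ be a prime. After localization at $l$, the
$\TMF$-module $\TMF_1(n)$ is equivalent to
\begin{itemize}
\item $\bigoplus_{0\le i<N/8}\Sigma^{16i}\TMF_1(3)$ if $l=2$,
\item $\bigoplus_{0\le i<N/3}\Sigma^{6i}\TMF_1(2)$ if $l=3$,
\item $\bigoplus_{0\le i<N/2}(\Sigma^{4i}\TMF\oplus\Sigma^{4i+6}\TMF)$ if $l>3$
      and $n\geq3$,
\item $\TMF\oplus\Sigma^4\TMF\oplus\Sigma^8\TMF$ if $l>3$ and $n=2$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:G}
Let $G$ be a finite abelian group of order prime to $l$. After localization at
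$l$, the $\TMF$-module $\TMF^G$ is the sum of $\TMF$ and finitely many even shifts
of $\TMF_1(3)$, $\TMF_1(2)$ or $\TMF$, according as $l=2$, $l=3$ or $l>3$.
\end{cor}

All sums are finite, so $l$-completion gives Theorems 1.1 and 4.10 of
\cite{Mei22a}.

The idea is as follows. For $n\geq3$, the points of exact order $n$ on a
Weierstrass curve are cut out by a monic polynomial $\Phi_n(x)$ of degree $N/2$.
Functions on these points are remainders modulo $\Phi_n$. If $l$ is odd, the
resulting vector bundle on the moduli stack of elliptic curves visibly depends
only on the \emph{degree} of $\Phi_n$. At $l=3$ we may therefore replace $\Phi_n$
by a power of the $2$-division polynomial, and the splitting follows at once. At
$l=2$, one explicit substitution lets us replace $\Phi_n$ by a power of the
$3$-division polynomial.

\subsection*{Relation to earlier work}
The proof in \cite{Mei22a} passes to the compactified moduli stacks. There it uses
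a splitting over $\F_l$ from the companion paper \cite{Mei22b}, which rests on the
study of vector bundles on weighted projective lines and on a Krull--Schmidt
theorem. This splitting is then lifted to the formal completion of the moduli stack
by obstruction theory. Sections \ref{sec:division} and \ref{sec:algebraic} replace
all of these steps. The final passage from vector bundles to spectra, by a
collapsing descent spectral sequence, is Meier's, and we repeat it in
Lemma~\ref{lem:realize}.

Uncompleted splittings were known in many cases. For $l>3$ their existence follows
from \cite[Theorem A]{Mei15}. For $l\le 3$ it follows from
\cite[Theorem 1.3]{Mei22a} whenever $\pi_1\Tmf_1(n)$ has no $l$-torsion, a
condition that fails for example for $l=2$ and $n=65$. We do not revisit the
results of \cite{Mei22a} on compactifications, duality or $C_2$-actions.

Division polynomials are a classical source of equations for modular curves; see
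\cite{Baa10} and \cite{Jin13}. Lin, Tominaga and Yamashita \cite{LTY25} study
$\TMF^{C_n}$ through circle-equivariant $\TMF$, which likewise means regarding the
$n$-torsion as a divisor on the universal curve.

\subsection*{Structure of the article}
Section \ref{sec:level} describes the relevant vector bundles in Weierstrass
coordinates. Section \ref{sec:splittings} proves Theorem \ref{thm:main}, and
Section \ref{sec:equivariant} proves Corollary \ref{cor:G}. Appendix
\ref{app:tame}, which is needed for neither, gives a separate argument for the other
tame congruence subgroups treated in \cite[Theorem 3.6]{Mei22a}, again without
completion.

\subsection*{Conventions}
\begin{itemize}
\item The prime $l$ is fixed, all levels are prime to $l$, and all stacks and
      spectra are localized at $l$.
\item We put $q=3$ if $l=2$, $q=2$ if $l=3$, and $q=1$ if $l>3$.
\item We write $\MM$ for the moduli stack of elliptic curves over $\Z_{(l)}$,
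      $\omega$ for the line bundle of invariant differentials, and $\FF(k)$ for
      $\FF\otimes\omega^{\otimes k}$.
\end{itemize}

\section{Level structures in Weierstrass coordinates}\label{sec:level}
This section collects the classical facts that we use and writes down the sheaf of
functions on the points of exact order $n$.

\subsection{Definitions and basic properties}
Let $\MM_1(n)$ classify elliptic curves with a point of exact order $n$. The
projection $f_n\colon\MM_1(n)\to\MM$ is finite \'etale of degree $N$. We set
\[\PP_n=(f_n)_*\OO\qquad\text{and}\qquad\EE=\PP_q.\]

Let $\OO^{top}$ be the $l$-localized Goerss--Hopkins--Miller sheaf \cite{DFHH14}.
It is a sheaf of $E_\infty$-rings on the \'etale site of $\MM$ with
$\pi_{2k}\OO^{top}=\omega^{\otimes k}$ and no odd homotopy. Its sections over
$\MM_1(n)$ are $\TMF_1(n)$, where $\TMF_1(1)=\TMF$.\footnote{Taking global sections
commutes with localization, because it is an equivalence from quasi-coherent
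$\OO^{top}$-modules to $\TMF$-modules \cite[Theorem 7.2]{MM15}. For the $l$-complete
statements this is not needed, as localization does not change a sheaf modulo $l$.}

For $q=3,2,1$ respectively, the normal forms
\begin{equation}\label{eq:normal}
y^2+a_1xy+a_3y=x^3,\qquad y^2=x^3+a_2x^2+a_4x,\qquad y^2=x^3+a_4x+a_6
\end{equation}
identify $\MM_1(q)$ with the quotient stack $\Spec R/\G_m$. Here $R$ is the graded
polynomial ring over $\Z_{(l)}$ on the two coefficients, with the discriminant
inverted. See \cite[Section 2.2]{KM85}, \cite[Section 3]{MR09} and
\cite[Section 1.3]{Beh06}.

\begin{lemma}\label{lem:proj}
For $\FF$ quasi-coherent on $\MM$ and $i>0$, we have
$\Ext^i(\EE,\FF)\cong H^i(\MM;\EE\otimes\FF)=0$.
\end{lemma}
\begin{proof}
The trace form makes $\EE$ self-dual, so both groups are
$H^i(\MM_1(q);f_q^*\FF)$. This vanishes because taking the degree zero part of a
graded $R$-module is exact.
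\end{proof}

Now consider the general Weierstrass equation. Put
\begin{align*}
A&=\Z_{(l)}[a_1,a_2,a_3,a_4,a_6,\Delta^{-1}],\\
B&=A[x,y]/(y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6)=A[x]\oplus A[x]y.
\end{align*}
Quasi-coherent sheaves on $\MM$ are $A$-modules with a compatible action of the
group scheme of coordinate changes
\[x=u^2\tilde x+r,\qquad y=u^3\tilde y+u^2s\tilde x+t.\]
In this way $B$ is the sheaf of functions on the universal curve minus its origin.
The submodule $V_d\subset A[x]$ of polynomials of degree less than $d$ is a
subsheaf, and the coefficient of $x^{d-1}$ is a map of sheaves
$c\colon V_d\to\OO(2-2d)$.

Call $h\in B$ \emph{invariant of weight $k$} if $h=u^k\tilde h$, where $\tilde h$
is the same expression in the new coordinates and coefficients. Such an $h$ is a
global section of $B(k)$. With $\theta=a_1x+a_3$, the elements
\[w=2y+\theta\qquad\text{and}\qquad D=w^2=4x^3+b_2x^2+2b_4x+b_6\]
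are invariant of weights $3$ and $6$, where $b_2=a_1^2+4a_2$, $b_4=a_1a_3+2a_4$ and
$b_6=a_3^2+4a_6$ \cite[III.1]{Sil09}. Differentiating an invariant polynomial in $x$
lowers its weight by $2$. Hence
\[\delta=\tfrac12D'=6x^2+b_2x+b_4\qquad\text{and}\qquad\xi=\delta'=12x+b_2\]
are invariant of weights $4$ and $2$. We note that
\begin{equation}\label{eq:mod2}
\theta\delta\equiv a_1\theta^2\equiv a_1D\pmod 2.
\end{equation}

\subsection{Division polynomials}\label{sec:division}
Let $K$ be the fraction field of $A$ and let $C$ be the Weierstrass curve over an
algebraic closure of $K$. We need two standard properties of the division
polynomials $\psi_k\in B$ (see \cite[Exercise 3.7]{Sil09} or \cite{Jin13}). First,
$\psi_k$ lies in $A[x]$ for $k$ odd and in $wA[x]$ for $k$ even, and in these two
cases it equals
\begin{equation}\label{eq:psi}
k\prod(x-x(P))\qquad\text{and}\qquad\tfrac k2\,w\prod(x-x(P)).
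\end{equation}
The products run over the pairs $\pm P$ in $C$ with $kP=0$ and $2P\neq0$. In
particular $\psi_1=1$ and $\psi_2=w$. Second,
\begin{equation}\label{eq:rec}
\psi_{2k+1}=\psi_{k+2}\psi_k^3-\psi_{k-1}\psi_{k+1}^3\qquad(k\geq2).
\end{equation}

For $n\geq3$ let $\Phi_n=\prod(x-x(P))\in K[x]$, the product over the pairs $\pm P$
of exact order $n$. It has degree $N/2$. By \eqref{eq:psi} and because $l\nmid n$,
it divides a monic polynomial in $A[x]$, so $\Phi_n\in A[x]$ by Gauss's lemma. It is
invariant of weight $N$, since $x-x(P)=u^2(\tilde x-\tilde x(P))$.

\begin{lemma}\label{lem:P}
We have $\PP_n=B/\Phi_n$ for $n\geq3$, and $\PP_2=B/w=A[x]/D$. In particular,
$\EE=B/\psi_q$ if $l\le3$.
\end{lemma}
\begin{proof}
The pullback of $\MM_1(n)$ to $\Spec A$ is a closed subscheme of $\Spec B$, so
$\PP_n=B/I$ for an ideal $I$. The stated quotient of $B$ is $A$-free of rank $N$,
and its geometric generic fiber contains the $N$ points of exact order $n$. Hence
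the two ideals agree in $B\otimes_AK$. Both quotients are torsionfree over $A$, so
the ideals agree in $B$.
\end{proof}

\section{Splittings for $\TMF_1(n)$}\label{sec:splittings}
We first split the vector bundle $\PP_n$ and then realize the splitting by spectra.

\subsection{The algebraic splitting}\label{sec:algebraic}
Observe that $N$ is divisible by $p^2-1$ for each prime $p\mid n$. Thus $8\mid N$ if
$l=2$, and $3\mid N$ if $l=3$. At the prime $2$ we need one congruence.

\begin{lemma}\label{lem:congruence}
Let $l=2$ and $n\geq3$. There is an $\varepsilon\in\Z_{(2)}^\times$ such that $D$
divides $\Phi_n-\varepsilon\psi_3^{N/8}$ in $A[x]$.
\end{lemma}
\begin{proof}
Let $T\in C$ have order $2$. Then $\psi_3(T)\neq0$, and $\psi_k(T)=0$ for $k$ even.
So one of the two terms in \eqref{eq:rec} vanishes at $T$, and induction gives
\[\psi_k(T)=\pm\psi_3(T)^{(k^2-1)/8}\qquad\text{for $k$ odd},\]
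with a sign independent of $T$. As $\psi_n=n\prod_{1<k\mid n}\Phi_k$, induction on
$n$ gives $\Phi_n(T)=\varepsilon\psi_3(T)^{N/8}$ with
$\varepsilon\in\Z_{(2)}^\times$ independent of $T$. The three values $x(T)$ are the
distinct roots of $D$, so the divisibility holds in $K[x]$. It holds in $A[x]$ by
Gauss's lemma, since the coefficients $4$ and $b_2$ of $D$ have no common factor.
\end{proof}

The next proposition is the heart of the proof. It says that the points of exact
order $n$ can be traded for the points of order $q$, counted with multiplicity.

\begin{prop}\label{prop:trade}
Let $l\le3$, $n\geq2$ and $e=q^2-1$. Then $\PP_n\cong B/\psi_q^{N/e}$ as vector
bundles on $\MM$.
\end{prop}
\begin{proof}
The case $n=2$ is Lemma \ref{lem:P}, so let $n\geq3$ and put $d=N/2$ and
$\Phi=\Phi_n$. Let $\Theta\in A[x]$ be any invariant polynomial of degree $d$ with
leading coefficient in $\Z_{(l)}^\times$. Division with remainder gives
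$B/\Theta=V_d\oplus V_d\,y$ as $A$-modules. Since $w=2y+\theta$, the map of sheaves
\begin{equation}\label{eq:remainder}
V_d\oplus V_d(-3)\longrightarrow B/\Theta,\qquad(g,h)\longmapsto g+hw,
\end{equation}
is injective, and its image contains $2(B/\Theta)$.

If $l=3$, then \eqref{eq:remainder} is an isomorphism whose source depends only on
$d$. Taking $\Theta=\Phi$ and $\Theta=D^{d/3}=\psi_2^{N/3}$ proves the claim.

Let $l=2$. Then $B/\Theta\cong2(B/\Theta)$ is isomorphic to the preimage $L_\Theta$
of $2(B/\Theta)$ under \eqref{eq:remainder}. Modulo $2$, we have $w\equiv\theta$, the
polynomial $\Theta$ is monic, and the coefficient of $x^d$ in $\theta h$ is
$a_1c(h)$. Therefore
\[L_\Theta=\{(g,h)\;:\;g\equiv\theta h+a_1c(h)\Theta\pmod 2\}.\]
By Lemma \ref{lem:congruence} we can write $\Phi=\Psi+D\kappa$ with
$\Psi=\varepsilon\psi_3^{N/8}$. The polynomial $\kappa$ is invariant of weight
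$2d-6$ and has degree at most $d-3$. Comparing leading terms shows that its
coefficient $\lambda$ of $x^{d-3}$ lies in $A\cap\Q=\Z_{(2)}$. Thus
$\delta\kappa\in V_d$ is invariant of weight $2d-2$, and
\[\alpha(h)=h+c(h)\,\delta\kappa\]
defines an endomorphism of the sheaf $V_d$. Its determinant
$1+c(\delta\kappa)=1+6\lambda$ is a unit, so $\alpha$ is an automorphism. Moreover
$c(\alpha h)=(1+6\lambda)c(h)\equiv c(h)$ modulo $2$. By \eqref{eq:mod2},
\[\theta\,\alpha(h)+a_1c(\alpha h)\Psi\;\equiv\;\theta h+a_1c(h)(D\kappa+\Psi)
\;=\;\theta h+a_1c(h)\Phi\pmod2.\]
Hence $(g,h)\mapsto(g,\alpha h)$ maps $L_\Phi$ isomorphically onto $L_\Psi$.
\end{proof}

\begin{thm}\label{thm:algebraic}
For $n\geq2$, the bundle $\PP_n$ is the direct sum of the bundles $\EE(-k)$, where
$k$ runs through the numbers
\begin{itemize}
\item $8i$ with $0\le i<N/8$ if $l=2$,
\item $3i$ with $0\le i<N/3$ if $l=3$,
\item $2i$ and $2i+3$ with $0\le i<N/2$ if $l>3$ and $n\geq3$,
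\item $0,2,4$ if $l>3$ and $n=2$.
\end{itemize}
\end{thm}
\begin{proof}
Let $l\le3$. The element $\psi_q$ of the domain $B$ is invariant of weight $e$. So
the filtration of $B/\psi_q^{N/e}$ by powers of $\psi_q$ has the quotients
$\EE(-ei)$ for $0\le i<N/e$. It splits by Lemma \ref{lem:proj}, and
Proposition \ref{prop:trade} gives the result.

If $l>3$, then $\EE=\OO$, and $\PP_n$ has an $A$-basis of invariant elements. For
$n\geq3$ it consists of $\xi^i$ and $\xi^iw$ with $0\le i<N/2$, and for $n=2$ of
$1,\xi,\xi^2$.
\end{proof}

\subsection{The topological splitting}
Put $\PP_n^{top}=(f_n)_*\OO^{top}$ and $\EE^{top}=\PP_q^{top}$. As $f_n$ is finite
\'etale, $\PP_n^{top}$ is \emph{locally free}, meaning that it is \'etale locally a
finite sum of copies of $\OO^{top}$. It has $\pi_0\PP_n^{top}=\PP_n$ and global
sections $\TMF_1(n)$.

\begin{lemma}\label{lem:realize}
Let $\GG$ be a locally free $\OO^{top}$-module. Every map $\EE(-k)\to\pi_0\GG$ is
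induced by a map $\Sigma^{2k}\EE^{top}\to\GG$ of $\OO^{top}$-modules.
\end{lemma}
\begin{proof}
Since $\EE^{top}$ is locally free, the sheaf of $\OO^{top}$-linear maps from
$\Sigma^{2k}\EE^{top}$ to $\GG$ has homotopy sheaves
$\mathcal{H}om(\EE(-k),\pi_t\GG)$. Its descent spectral sequence is
\[\Ext^s(\EE(-k),\pi_t\GG)\Longrightarrow
\pi_{t-s}\Hom_{\OO^{top}}(\Sigma^{2k}\EE^{top},\GG).\]
By Lemma \ref{lem:proj} it is concentrated in the line $s=0$, so its edge map is an
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:realize}, the isomorphism of Theorem \ref{thm:algebraic} is induced
by a map $\bigoplus_k\Sigma^{2k}\EE^{top}\to\PP_n^{top}$. Both sides have
$\pi_{2i}=\pi_0\otimes\omega^{\otimes i}$ and no odd homotopy, so this map is an
equivalence. Now take global sections.
\end{proof}

\begin{example}
The unit $a_3$ makes $\TMF_1(3)$ periodic of period $6$. For $l=2$ and $n=5$ we have
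$N=24$, and the shifts $0,16,32$ give
\[\TMF_1(5)\simeq\TMF_1(3)\oplus\Sigma^2\TMF_1(3)\oplus\Sigma^4\TMF_1(3),\]
in agreement with \cite[Example 3.7]{Mei22a}. For $n=65$ we have $N=24\cdot168$, so
$\TMF_1(65)$ is $2$-locally a sum of $168$ copies of this module.
\end{example}

\section{Equivariant $\TMF$}\label{sec:equivariant}
In this section we deduce Corollary \ref{cor:G}. Let $G$ be a finite abelian group
with character group $\widehat G$, and let $E\to\MM$ be the universal elliptic curve.
By construction \cite{Lur09,GM23}, $\TMF^G$ is the ring of functions on a spectral
refinement of $\Hom(\widehat G,E)$ that is finite and flat over $(\MM,\OO^{top})$. In
other words, it is the global sections of a locally free $\OO^{top}$-algebra $\GG$
such that $\pi_0\GG$ is the sheaf of functions on $\Hom(\widehat G,E)$.

For noncyclic groups we need one more observation. For $l=2$, $l=3$ and $l>3$
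respectively, $\EE$ has the ordered $A$-basis
\begin{equation}\label{eq:basis}
(1,x,x^2,x^3,y,xy,x^2y,x^3y),\qquad(1,x,x^2),\qquad(1).
\end{equation}
The span $\EE_i$ of the first $i$ basis elements is stable under coordinate changes,
and $\EE_i/\EE_{i-1}$ is a power of $\omega$. By Lemma \ref{lem:proj}, it follows that
$\EE\otimes\EE$ is a sum of twists $\EE(k)$.

\begin{proof}[Proof of Corollary \ref{cor:G}]
For $G=C_n$, the finite \'etale group scheme $E[n]$ is the disjoint union of the
$\MM_1(k)$ with $k\mid n$. Thus $\pi_0\GG=\OO\oplus\bigoplus_{1<k\mid n}\PP_k$, which
by Theorem \ref{thm:algebraic} is the sum of $\OO$ and twists of $\EE$. For a product
of cyclic groups, $\pi_0\GG$ is a tensor product of such bundles, and so has the same
form. The summand $\OO$ may be taken to be generated by the unit. We realize it by
the unit $\OO^{top}\to\GG$ and the other summands by Lemma \ref{lem:realize}. The
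resulting map is an equivalence, and we take global sections.
\end{proof}

\appendix
\section{Other tame congruence subgroups}\label{app:tame}
Following \cite[Definition 2.2]{Mei22a}, call $\Gamma$ \emph{tame} if, for some
$n\geq2$ prime to $l$, either $\Gamma=\Gamma(n)$, or
$\Gamma_1(n)\subset\Gamma\subset\Gamma_0(n)$ and $l$ does not divide
$\gcd(6,[\Gamma:\Gamma_1(n)])$. The stack $\MM(\Gamma)$ classifies full level
structures in the first case and is the quotient of $\MM_1(n)$ by
$\Gamma/\Gamma_1(n)$ in the second. To treat these groups we prove a general
statement about vector bundles, which however does not specify the shifts.

Call a vector bundle $\PP$ on $\MM$ \emph{acyclic} if $H^i(\MM;\PP\otimes\FF)=0$ for
all $i>0$ and all quasi-coherent $\FF$. Then $\Ext^1(\VV,\PP)=0$ for every vector
bundle $\VV$. Twists and summands of acyclic bundles are acyclic. A \emph{subbundle}
is a subsheaf with locally free quotient.

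\begin{thm}\label{thm:acyclic}
Every acyclic vector bundle on $\MM$ is a sum of twists of $\EE$.
\end{thm}

\begin{cor}
If $\Gamma$ is tame, then $\TMF(\Gamma)=\OO^{top}(\MM(\Gamma))$ is $l$-locally a
finite sum of even shifts of $\TMF_1(q)$.
\end{cor}
\begin{proof}
The stack $\MM(\Gamma)$ has no higher quasi-coherent cohomology. For $l>3$ this holds
because it is finite over $\MM=\MM_1(q)$. For $l\le3$, the stack $\MM_1(n)$ is either
$\MM_1(q)$ or, for $n\geq4$, an affine scheme \cite{KM85}; and $\MM(\Gamma)$ is finite
over it or is its quotient by a group of order prime to $l$. So the pushforward of
$\OO_{\MM(\Gamma)}$ to $\MM$ is acyclic. Apply Theorem \ref{thm:acyclic} and
Lemma \ref{lem:realize}.
\end{proof}

Let $S=\Z_{(l)}[j]$, so that $\Spec S$ is the coarse moduli space of $\MM$. The
automorphism $[-1]$ induces an involution $\sigma$ of every quasi-coherent sheaf. Over
the open set $U\subset\Spec S$ where $j(j-1728)$ is invertible, $\MM$ is
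$U\times BC_2$ \cite[Lemma 3.2]{Shi19}. Every point outside $U$ specializes to one of
the points $z_0$, $z_{1728}$ of characteristic $l$ with $j=0$, $1728$. Hence a section
of a vector bundle that is nonzero at these two points has no zero outside $U$.

\begin{lemma}\label{lem:sections}
Let $\QQ$ be a vector bundle on $\MM$.
\begin{enumerate}
\item The $S$-module $H^0(\QQ)$ is free of finite rank.
\item A member of a basis of $H^0(\QQ)$ is nonzero at each point over $U$ near which
      $\QQ^\sigma\subset\QQ$ is a subbundle. This includes all points over $U$ of
      characteristic other than $2$.
\item Let $\QQ$ be acyclic and $z\in\{z_0,z_{1728}\}$. If the geometric fiber $\QQ_z$
      has a nonzero $\Aut(z)$-invariant vector, then some global section is nonzero
      at $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $Y\to\MM$ be the Galois cover given by a full level structure of level at
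least $3$. The scheme $Y$ is finite and flat over $S$ \cite{KM85}. So $H^0(\QQ)$, the
module of Galois invariants in $\QQ(Y)$, is the kernel of a map of finitely generated
projective $S$-modules. It is projective, as $S$ has global dimension $2$. By
Seshadri's theorem \cite{Ses58}, finitely generated projective modules over a
polynomial ring in one variable over a principal ideal domain are free.

Part (2) holds because $H^0(\QQ)$ restricts to $\QQ^\sigma$ over $U$. For (3), the
reduced closed substack $Z$ supported at $z$ becomes $B\Aut(z)$ over $\Fb_l$. So
$\QQ|_Z$ has a nonzero section, and this lifts to $\MM$ by acyclicity.
\end{proof}

\begin{lemma}\label{lem:kill}
Let $\VV$ be a vector bundle on $\MM$. If $l=3$, then $j$ annihilates $H^1(\VV)$. If
$l=2$, then $2j$ annihilates it, and so does $j$ if $\sigma$ acts trivially on $\VV$.
\end{lemma}
\begin{proof}
Consider the finite \'etale map $\pi\colon\MM_0(q)\to\MM$ of degree $q+1$. The normal
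forms \eqref{eq:normal} give units $t$ on $\MM_0(q)$, and we define functions $\tau$:
\[\begin{array}{llll}
q=2:&t=16(a_2^2-4a_4)/a_4,&jt=(t+16)^3,&\tau=256+4096/t;\\[2pt]
q=3:&t=(a_1^3-27a_3)/a_3,&jt=(t+27)(t+3)^3,&\tau=189+729/t.
\end{array}\]
The equations for $t$ show that $\tr(\tau)=j$. Hence
$j\gamma=\tr(\tau\cdot\pi^*\gamma)$ for $\gamma\in H^1(\VV)$. If $l=3$, then
$\pi^*\gamma=0$ since $\MM_0(2)=\MM_1(2)$. If $l=2$, then $\pi^*\gamma$ lies in
$H^1(C_2;H^0(\MM_1(3);f_3^*\VV))$, where $C_2$ acts through $\sigma$. This group is
killed by $2$. It vanishes if the action is trivial, because the coefficients are
torsionfree.
\end{proof}

For $l\le3$ the following proof uses the action of the automorphisms of the
supersingular curve on the fiber of $\EE$, a tool that also appears in
\cite{Mei22b}.

\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
Let $\PP\neq0$ be acyclic. It suffices to embed $\EE$ as a subbundle in a twist of
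$\PP$. Indeed, such a subbundle splits off because $\EE$ is acyclic, and we can induct
on the rank.

\emph{The case $l>3$.} Passing to an eigenbundle of $\sigma$ and twisting, we may
assume that $\sigma$ acts trivially. The groups $\Aut(z_0)$ and $\Aut(z_{1728})$ are
cyclic of orders $6$ and $4$ and act faithfully on the fibers of $\omega$. So both
fibers of $\PP$ are sums of even powers of $\omega$. By the Chinese remainder theorem,
after a further twist both contain nonzero invariant vectors. By
Lemma \ref{lem:sections}, a basis of $H^0(\PP)$ then has a member $s'$ that is nonzero
at $z_0$ and a member $s''$ that is nonzero at $z_{1728}$. One of $s'$, $s''$,
$s'+s''$ belongs to a basis and is nonzero at both points. It vanishes nowhere.

\emph{The case $l\le3$.} Now $z=z_0=z_{1728}$ is the supersingular point. The kernel
$H$ of the action of $\Aut(z)$ on $\omega_z$ has order $8$ for $l=2$ and order $3$ for
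$l=3$ \cite[Appendix A]{Sil09}. As $H$ is an $l$-group, each of its nonzero
representations over $\Fb_l$ has a nonzero fixed vector. In particular $\PP_z^H$ is a
nonzero sum of powers of $\omega_z$. After a twist, $\PP$ therefore has a section that
is nonzero at $z$. Maps from subbundles of $\EE$ to $\PP$ extend to $\EE$ by
acyclicity. So we obtain $\phi\colon\EE\to\PP$ with $\phi(1)$ nonzero at $z$.

Any such $\phi$ is injective on $\EE_z$. Indeed, by \eqref{eq:normal} a curve with a
point of order $q$ and a nonzero invariant differential has no nontrivial
automorphism. So $H$ acts freely, hence transitively, on the points of order $q$.
Thus $\EE_z^H$ is spanned by $1$, and the kernel of $\phi_z$ has no nonzero fixed
vector.

Recall the filtration $\EE_i$ defined by \eqref{eq:basis}. Assuming that $\phi$ embeds
$\EE_{i-1}$ as a subbundle, we will modify it so that it embeds $\EE_i$. Put
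$\LL=\EE_i/\EE_{i-1}$, $\VV=\EE_{i-1}\otimes\LL^{-1}$ and $\PP'=\PP\otimes\LL^{-1}$.
Then $\phi$ gives an exact sequence of vector bundles
\[0\to\VV\to\PP'\to\QQ\to0\]
and a section $s\in H^0(\QQ)$ that is nonzero at $z$. It suffices to find a nowhere
vanishing $s_0\in H^0(\QQ)$ such that $s-s_0$ maps to zero in $H^1(\VV)$. For then
$s-s_0$ lifts to a map $\LL\to\PP$. We subtract the composite $\EE_i\to\LL\to\PP$ from
$\phi|_{\EE_i}$ and extend the result to $\EE$.

In a basis of $H^0(\QQ)$, the section $s$ is a vector of polynomials in $j$. Let $s_0$
be the vector of their constant terms. Then $s-s_0\in jH^0(\QQ)$, so $s_0$ is nonzero
at $z$. In particular $s_0$ is not divisible by $l$ and hence belongs to a basis. By
Lemma \ref{lem:sections}, it can vanish only at points of characteristic $2$ over $U$.
In view of Lemma \ref{lem:kill}, this finishes the proof for $l=3$.

Let $l=2$ and $i\le4$. Then $\sigma$ acts trivially on $\VV$, so $s-s_0$ maps to zero
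in $H^1(\VV)$. It remains to see that $\QQ^\sigma\subset\QQ$ is a subbundle. By
acyclicity, $\PP'$ is a summand of $\PP'\otimes\EE$. The latter is \'etale locally free
over $\OO[C_2]$, since $\sigma$ permutes the points of order $3$ freely. Thus
$\PP'/(\PP')^\sigma$ is a vector bundle. It equals $\QQ/\QQ^\sigma$: if a local section
$v$ of $\PP'$ has $\sigma v-v\in\VV$, then $\sigma v-v$ is both invariant and
anti-invariant, hence zero.

Finally, let $l=2$ and $i>4$. In each geometric fiber of $\EE$, the fixed space of
$\sigma$ has dimension $4$ and is therefore the fiber of $\EE_4$, on which $\phi$ is
injective. In characteristic $2$ it follows that $\phi$ is injective on the whole
fiber, so $s$ has no zero there. Hence the entries of $s$ generate the unit ideal of
$\F_2[j]$. Running the Euclidean algorithm and lifting the elementary matrices to $S$,
we can choose the basis such that $s\equiv(1,0,\dots,0)$ modulo $2$. Then
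$s-s_0\in2jH^0(\QQ)$. So $s-s_0$ maps to zero in $H^1(\VV)$, and $s_0$ has no zero in
characteristic $2$ either.
\end{proof}

\end{document}
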